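# Strong Markushevich bases with the optimal bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalenda proved that every Banach space with a projectional skeleton has a strong Markushevich basis. We show that the basis can also be taken $(2+\varepsilon)$-bounded if the skeleton is commutative or the density is at most $\aleph_2$, and always under GCH. If the space is separable or its density is a strong limit cardinal, the bound is $1+\varepsilon$. These constants are optimal in every density. We also prove, in ZFC, that every space with a Markushevich basis has a $(2+\varepsilon)$-bounded one. The previous constant was $2(1+\sqrt2)+\varepsilon$.

## 1. Introduction

All spaces are real. A biorthogonal system $(e_j,e_j^*)$ in $X\times X^*$ is a *Markushevich basis* (M-basis) if the vectors are linearly dense and the functionals separate points. It is *strong* if
$$x\in\overline{\operatorname{span}}\{e_j:e_j^*(x)\ne0\}\qquad(x\in X).$$
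A biorthogonal system is *$c$-bounded* if $\|e_j\|\|e_j^*\|\le c$ for all $j$.

A *projectional skeleton* [Ku] is a family $(P_s)_{s\in\Gamma}$ of bounded projections, indexed by a directed poset, such that:

- the ranges are separable and cover $X$;
- $P_sP_t=P_tP_s=P_s$ for $s\le t$;
- each increasing sequence $(s_n)$ has a supremum $s$, and $P_sX=\overline{\bigcup_nP_{s_n}X}$.

Its *induced subspace* is $D=\bigcup_sP_s^*X^*$. The spaces with a commutative skeleton are the Plichko spaces.

### Previous results

Kalenda [K, Theorems 1.1 and 1.2] proved that every space with a projectional skeleton has a strong M-basis. His induction gives no bound in general. It may double the norm of a functional at each level, and the number of levels is unbounded.

Every separable space has a $(1+\varepsilon)$-bounded M-basis, by Pełczyński [Pe] and Plichko [Pl]. It also has a bounded strong M-basis, by Terenzi [T]. To my knowledge, strongness and the bound $1+\varepsilon$ had not been obtained together.

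Hájek and Montesinos [HM] proved that every space with an M-basis has a $(2(1+\sqrt2)+\varepsilon)$-bounded one, without strongness. Plichko had obtained $2+\varepsilon$ for weakly compactly generated spaces, and his space $C[0,1]+c_0[0,1]$ is the known obstruction to a better constant; see the accounts in [HM] and [HKR].

### New results

For an infinite cardinal $\kappa$, put $b(\kappa)=1$ if $2^\mu<\kappa$ for all $\mu<\kappa$, and $b(\kappa)=2$ otherwise. In particular, $b(\aleph_0)=1$.

Call a skeleton on a space of density $\kappa$ *tame* if every uncountable $W\subset X$ with $|W|^+<\kappa$ lies in a $\sigma(X,D)$-closed subspace of density less than $\kappa$.

**Theorem A.** *Let $X$ be an infinite-dimensional Banach space of density $\kappa$ with a tame projectional skeleton. For every $\varepsilon>0$, $X$ has a strong $(b(\kappa)+\varepsilon)$-bounded M-basis.*

*A skeleton is tame if it is commutative, or if $2^\mu<\kappa$ for every uncountable $\mu$ with $\mu^+<\kappa$.*

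In ZFC this covers all separable spaces, all Plichko spaces in any equivalent norm, and all spaces with a skeleton whose density is at most $\aleph_2$ or a strong limit. Under GCH it covers every space in Kalenda's theorem.

**Theorem B.** *Every Banach space with an M-basis has a $(2+\varepsilon)$-bounded M-basis for every $\varepsilon>0$.*

Together with Theorem A and [K], this gives, in ZFC, a $(b(\kappa)+\varepsilon)$-bounded M-basis in every space of density $\kappa$ with a skeleton.

**Theorem C.** *If $b(\kappa)=2$, there is a Plichko space of density $\kappa$ with no $c$-bounded M-basis for any $c<2$.*

I do not know whether tameness can be removed from Theorem A in ZFC. Without it, I obtain the optimal bound, but not together with strongness.

Several ideas are borrowed. Absorbing a vector into a long block, with the help of Dvoretzky's theorem, comes from [Pe, Pl]. The use of the last non-negligible coefficient in Lemma 3.2 is modelled on Vershynin's treatment [V] of Terenzi's theorem. The $\Delta$-system lemma was applied to bounded M-bases in [HM], and the Erdős–Rado theorem to Auerbach systems in [HKR]. Theorem C extends Plichko's example.

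## 2. Blocks

A *pair* $(E,F)$ consists of two normed spaces and a bilinear form $f(x)$ with $|f(x)|\le\|f\|\|x\|$. We say that $E$ *$r$-norms* $F$ if $\|f\|\le r\sup_{x\in B_E}f(x)$ for all $f\in F$, and symmetrically. Annihilators are denoted by $W^\perp$ and $G_\perp$.

If $E$ $r$-norms $F$, finite-dimensional separation gives the following lifting property.

**(L)** If $H\subset F$ is finite-dimensional and $\varphi\in H^*$ satisfies $r\|\varphi\|<c$, then $\varphi$ is represented by some $v\in E$ with $\|v\|<c$.

**Definition 2.1.** A *$(c,\theta)$-block* is a finite biorthogonal system $(u_l,g_l)_{l\in L}$ with $\|u_l\|<c$ and $\|g_l\|<1$ such that, for every partition $L=L_0\cup L_1$, at least one of the following holds:

- $L_0\ne\emptyset$, and the average of the $u_l$ over $L_0$ has norm less than $\theta$;
- $L_1\ne\emptyset$, and the average of the $g_l$ over $L_1$ has norm less than $\theta$.

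A pair is *$c$-rich* if it contains a $(c,\theta)$-block for every $\theta>0$.

Recall that $E$ is *B-convex* if
$$\beta_m(E)=\sup_{x_1,\dots,x_m\in B_E}\ \min_{\pm}\ \frac1m\Big\|\sum_l\pm x_l\Big\|\longrightarrow0.$$
A space that is not B-convex contains almost isometric copies of every $\ell_1^m$, and the dual of a B-convex space is B-convex [DJT, Chapter 13]. Hence a space normed by a B-convex space is B-convex. So is any ultraproduct of subspaces of a fixed B-convex space.

**Lemma 2.2.** *Suppose $F$ is infinite-dimensional and $E$ $r$-norms $F$. If $E$ is B-convex or $F$ is not B-convex, then $(E,F)$ is $c$-rich for every $c>r$.*

*Proof.* Fix $\rho$ with $r/c<\rho<1$.

Suppose $E$ is B-convex. Dvoretzky's theorem gives $g_1,\dots,g_m\in F$ with
$$\rho\|a\|_2\le\Big\|\sum a_lg_l\Big\|<\|a\|_2\qquad(a\ne0).\tag{1}$$
By (L) there are biorthogonal vectors $u_l$ with $\|u_l\|<c$. Changing the signs of pairs $(u_l,g_l)$, we may assume $\|\sum u_l\|\le cm\beta_m(E)$.

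If $|L_1|\ge\sqrt m$, the average of the $g_l$ over $L_1$ has norm at most $m^{-1/4}$. Otherwise the average of the $u_l$ over $L_0$ has norm at most
$$c\,\frac{m\beta_m(E)+\sqrt m}{m-\sqrt m}.$$
Both bounds tend to $0$.

Suppose $F$ is not B-convex. Choose $h_{j,\beta}\in F$, for $j\le n$ and $\beta\in\{\pm1\}^n$, of norm less than $1$ and with lower $\ell_1$-estimate $\rho$. By (L) there are $v_{i,\alpha}\in E$, for $i\le n$ and $\alpha\in\{\pm1\}^n$, with
$$\|v_{i,\alpha}\|<c,\qquad h_{j,\beta}(v_{i,\alpha})=\alpha_j\beta_i.$$
Averaging uniformly over signs, put
$$u_{ij}=\mathbb E_\alpha\,\alpha_jv_{i,\alpha},\qquad g_{ij}=\mathbb E_\beta\,\beta_ih_{j,\beta}.$$
Then $\|u_{ij}\|<c$, $\|g_{ij}\|<1$ and $g_{i'j'}(u_{ij})=\delta_{ii'}\delta_{jj'}$.

A sum of at most $n$ independent signs has mean modulus at most $\sqrt n$. Summing by rows, every subsum of the $u_{ij}$ has norm at most $cn^{3/2}$. Summing by columns, every subsum of the $g_{ij}$ has norm at most $n^{3/2}$. One part of any partition has at least $n^2/2$ elements, so its average has norm at most $2c/\sqrt n$. ∎

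**Lemma 2.3.** *If an ultraproduct of pairs contains a $(c,\theta)$-block, then so does one of the factors.*

*Proof.* Choose representatives $u_l^i,g_l^i$. The matrices $(g_k^i(u_l^i))$ tend to the identity along the ultrafilter. Applying their inverses to the vectors makes the systems biorthogonal without changing the classes. The finitely many strict inequalities defining a block then hold for almost all $i$. ∎

## 3. Extending finite systems

In Sections 3 and 4, fix $1\le c<c'$. In this section, $E\subset X$ and $F\subset X^*$ are subspaces such that:

- $F$ $r$-norms $E$;
- $(E\cap G_\perp,F\cap W^\perp)$ is $c$-rich for all finite $W\subset E$ and $G\subset F$.

Here a *system* means a finite $c'$-bounded biorthogonal system in $E\times F$. The projection of a system $\mathcal S$ is denoted by the corresponding italic letter: $Sx=\sum e^*(x)e$.

Call $(z,z^*)\in X\times X^*$ *disjoint* on a biorthogonal system if $e^*(z)z^*(e)=0$ for every member $(e,e^*)$. Disjointness on $\mathcal S$ implies $z^*(Sz)=0$.

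**Lemma 3.1.** *Let $\mathcal S$ be a system, $V\subset E$ a finite nonempty set, and $f\in F$. Suppose $SV=\{0\}$, $S^*f=0$ and $f(V)=\{0\}$. For each $\tau>0$ there is a set $\mathcal N$ of new pairs such that $\mathcal S\cup\mathcal N$ is a system and:*

*(a) every $x\in V$ is within $\tau$ of the span of the new vectors, and $f$ is within $\tau$ of the span of the new functionals;*

*(b) if $(z,z^*)\in B_X\times B_{X^*}$ is disjoint on $\mathcal N$, then $|f(z)|\le\tau$ or $\max_{x\in V}|z^*(x)|\le\tau$.*

*Proof.* Choose $\eta>0$ with $(c+\eta\|x\|)(1+\eta\|f\|)\le c'$ for all $x\in V$.

Successively choose a $(c,\eta\tau)$-block $(u_l^x,g_l^x)$ for each $x\in V$. Require its vectors to be annihilated by $f$ and by the functionals of $\mathcal S$ and of the earlier blocks. Require its functionals to annihilate $V$ and the vectors of $\mathcal S$ and of the earlier blocks. Let $\mathcal N$ consist of all pairs
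$$(u_l^x+\eta x,\ g_l^x+\eta f).$$
Since $f(V)=\{0\}$, the union $\mathcal S\cup\mathcal N$ is a system.

The two trivial partitions show that both full averages in a block have norm less than $\eta\tau$. This gives (a).

For (b), fix $x$ and let $L_0=\{l:z^*(u_l^x+\eta x)=0\}$. On its complement $L_1$ we have $(g_l^x+\eta f)(z)=0$. Averaging over the part supplied by Definition 2.1 gives $|z^*(x)|\le\tau$ or $|f(z)|\le\tau$. ∎

In particular, a system can be extended so that its spans approximate any given $w\in E$ or $h\in F$. For $w$, take $V=\{w-Sw\}$ and $f=0$. For $h$, take $V=\{0\}$ and $f=h-S^*h$.

The next lemma produces strongness.

**Lemma 3.2.** *Put $M=3+c'+2r$. For every system $\mathcal S$ and $\delta>0$ there is a system $\mathcal S'\supset\mathcal S$ such that*
$$|z^*(z)|\le M\big(\operatorname{dist}(z,SX)+\delta\big)$$
*whenever $(z,z^*)\in B_E\times B_{X^*}$ is disjoint on $\mathcal S'$.*

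*Proof.* By approximating finitely many functionals, extend $\mathcal S$ by auxiliary pairs $(x_i,f_i)_{i=1}^k$ so that the span $H$ of all the functionals $2r$-norms $SX$. Choose $0<\tau\le\delta$ with $\tau\sum\|x_i\|\le\delta$.

We discard the auxiliary pairs one at a time. More precisely, we construct $\mathcal S=\mathcal S_1\subset\dots\subset\mathcal S_{k+1}=\mathcal S'$ so that each
$$\mathcal T_j=\mathcal S_j\cup\{(x_i,f_i):i\ge j\}$$
is a system. Given $\mathcal S_j$, choose a finite $V_j\subset B_E$ such that $T_jV_j$ is $\delta$-dense in $T_jB_E$. Apply Lemma 3.1 to $\mathcal T_j\setminus\{(x_j,f_j)\}$, with
$$V=(I-T_j)V_j,\qquad f=f_j.$$
Add the new pairs to $\mathcal S_j$ to obtain $\mathcal S_{j+1}$.

Let $(z,z^*)$ be as in the statement. Write $z=z_0+w$, where $z_0\in SX$ and $\|w\|=\rho=\operatorname{dist}(z,SX)\le1$. Then $f_i(w)=f_i(z)$. By disjointness,
$$z^*(z)=z^*(z-S_jz)=z^*(w-S_jw)\quad\text{for every }j.\tag{2}$$

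*Case 1: $|f_i(z)|\le\tau$ for all $i$.* For $h\in B_H$ we have $h=h\circ T_1$, so
$$|h(Sw)|=\Big|h(w)-\sum_if_i(w)h(x_i)\Big|\le\rho+\delta.$$
Thus $\|Sw\|\le2r(\rho+\delta)$, and (2) with $j=1$ gives the estimate.

*Case 2: there is a largest $j$ with $|f_j(z)|>\tau$.* Lemma 3.1(b) gives $|z^*(T_jv)|\le1+\delta$ for all $v\in V_j$. Choose $v\in V_j$ with $\|T_jw-\rho T_jv\|\le\delta$. Then $|z^*(T_jw)|\le\rho+2\delta$. Also
$$S_jw=T_jw-f_j(w)x_j-\sum_{i>j}f_i(w)x_i.$$
The last two terms have norms at most $c'\rho$ and $\delta$. By (2), $|z^*(z)|\le(2+c')\rho+3\delta$. ∎

## 4. From blocks to strong bases

### Facts about skeletons

A *club* in $\Gamma$ is a cofinal subset closed under suprema of increasing sequences. Passing to a club does not change $D$. After doing so, we may and always will assume that the projections are contractive for some equivalent norm [K, Section 1]. Hence $C=\sup\|P_s\|<\infty$, and $D$ $C$-norms $X$. All our estimates refer to the original norm.

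For directed $A\subset\Gamma$, the pointwise limit $P_A=\lim_{s\in A}P_s$ is a projection onto $X_A=\overline{\bigcup_{s\in A}P_sX}$ [Ku, Lemma 11]. Put
$$P_\emptyset=0,\qquad R_A=I-P_A,\qquad K_A=\ker P_A=\bigcap_{s\in A}\ker P_s.$$
The density of $X_A$ is at most $|A|+\aleph_0$. Also $K_A=G_\perp$ for some $G\subset D$ of cardinality at most $|A|+\aleph_0$.

Say that $B$ *dominates* $A$ if each element of $A$ lies below an element of $B$. For directed sets this implies $P_AP_B=P_BP_A=P_A$. Along an increasing chain of directed sets, the projections converge pointwise to the projection of the union.

We use two results of Kalenda.

**(S1)** [K, Lemma 2.1] A $\sigma(X,D)$-closed subspace $Y$ is invariant under $P_s$ for all $s$ in a club. The restrictions form a skeleton on $Y$ with induced subspace $D|_Y$.

**(S2)** [K, Proposition 2.3(iii),(iv)] If $B\subset A$ are directed, then $(P_A-P_B)X$ has a skeleton.

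*Proof of the tameness criteria in Theorem A.* If the skeleton is commutative, then $P_A$ commutes with every $P_s$. Thus $P_A^*D\subset D$, and $X_A$ is $\sigma(X,D)$-closed. This gives tameness.

For an arbitrary skeleton, let $Y$ be the $\sigma(X,D)$-closed span of an infinite set $W$. Members of $D|_Y$ are determined by their values on $W$, so there are at most $2^{|W|}$ of them. In the skeleton on $Y$ given by (S1), choose a directed set $A$ of at most $2^{|W|}$ indices such that $P_A^*$ fixes them all. They separate points of $Y$, so $P_A=I_Y$. Hence $\operatorname{dens}Y\le2^{|W|}$, which proves the second criterion. ∎

### Good projections

Call a bounded projection $Q$ on $X$ *good* if there is a $c'$-bounded biorthogonal system in $QX\times Q^*X^*$ such that $z^*(Qz)=0$ whenever $(z,z^*)$ is disjoint on it.

If $I$ is good, the corresponding system is a strong M-basis. Indeed, every functional annihilating $\{e:e^*(z)\ne0\}$ annihilates $z$, so $z$ lies in the closed span of this set. This also gives linear density and separation of points.

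**Lemma 4.1.** *Let $(T_\alpha)_{\alpha\le\lambda}$ be bounded projections with $T_0=0$ and $T_\alpha T_\beta=T_{\min(\alpha,\beta)}$, pointwise continuous at limit ordinals. If every $T_{\alpha+1}-T_\alpha$ is good, then $T_\lambda$ is good.*

*Proof.* The differences annihilate each other, so the union of their systems is biorthogonal. If $(z,z^*)$ is disjoint on the union, transfinite induction gives $z^*(T_\alpha z)=0$ for all $\alpha\le\lambda$. ∎

### Charts

A *chart* is a bounded projection $R$ on $X$ together with a skeleton $(P_s)$ on $K=RX$. If $D_K$ is the induced subspace, the *functional space* of the chart is
$$F=\{d\circ R:d\in D_K\}\subset X^*.$$
It norms $K$. We always give it the norm of $X^*$, which keeps the constant fixed during the induction.

A chart is *$\lambda$-ample* if $(K\cap G_\perp,F\cap W^\perp)$ is $c$-rich whenever $W\subset X$ and $G\subset F$ have cardinality less than $\lambda$.

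For a directed set $B$ of indices, the *tail chart* consists of $R'=(I-P_B)R$ and the skeleton on $\ker P_B$ given by (S1). Its functional space is $F'=\{f\circ R':f\in F\}$.

If the chart is $\lambda$-ample and $|B|+\aleph_0<\lambda$, then the tail chart is $\lambda$-ample. This follows from three observations:

- $\ker P_B$ is cut out of $K$ by fewer than $\lambda$ members of $F$.
- Every member of $F'$ agrees on $\ker P_B$ with a member of $F$.
- Every member of $F$ vanishing on $P_BK$ belongs to $F'$, and $\operatorname{dens}P_BK<\lambda$.

**Proposition 4.2.** *Let $\lambda$ be infinite. In a $\lambda$-ample chart, every set $A$ of at most $\lambda$ indices is contained in a directed set $B$, with $|B|\le\lambda$, such that $P_BR$ is good.*

*Proof.* We may assume $A\neq\emptyset$, and we use induction on $\lambda$.

Let $\lambda=\aleph_0$ and $A=\{a_n:n\ge1\}$. Section 3 applies to $(K,F)$. Start with $\mathcal S_0=\emptyset$, and at step $n$ do the following.

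1. Choose $s_n$ above $a_n$ and the earlier $s_m$, so that $P_{s_n}R$ fixes the vectors of $\mathcal S_{n-1}$ and its adjoint fixes the functionals.
2. Choose a dense sequence $(w_{n,k})_k$ in $P_{s_n}K$.
3. Extend $\mathcal S_{n-1}$ to a system whose vector span $E_n$ is within $1/n$ of every $w_{m,k}$ with $m,k\le n$.
4. Apply Lemma 3.2 to this system, with $\delta=1/n$, to obtain $\mathcal S_n$.

Put $B=A\cup\{s_n:n\ge1\}$ and $Q=P_BR$. Then $\bigcup_n\mathcal S_n$ lies in $QX\times Q^*X^*$, and the increasing union of the $E_n$ is dense in $QX$.

If $(z,z^*)$ is disjoint on $\bigcup_n\mathcal S_n$, then so is $(Qz,z^*)$. After scaling this pair into the unit balls, we get
$$|z^*(Qz)|\le M\big(\operatorname{dist}(Qz,E_n)+1/n\big)\longrightarrow0.$$
Thus $Q$ is good.

Now let $\lambda>\aleph_0$ and $A=\{a_\alpha:\alpha<\lambda\}$. We construct increasing directed sets $B_\alpha$ with $|B_\alpha|\le|\alpha|+\aleph_0$. Start with $B_0=\emptyset$ and take unions at limits.

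Given $B_\alpha$, put $\mu=|\alpha|+\aleph_0<\lambda$. The tail chart at $B_\alpha$ is $\mu$-ample. By induction, its index set contains a directed set $B'$, of size at most $\mu$ and dominating $B_\alpha\cup\{a_\alpha\}$, such that
$$P_{B'}(I-P_{B_\alpha})R=(P_{B'}-P_{B_\alpha})R$$
is good. Put $B_{\alpha+1}=B_\alpha\cup\{a_\alpha\}\cup B'$. This set is directed, and its projection is $P_{B'}$. Lemma 4.1, applied to $T_\alpha=P_{B_\alpha}R$, completes the proof. ∎

In particular, let $\kappa=\operatorname{dens}X$ and choose a directed $A$ of size at most $\kappa$ with $P_A=I$. We obtain:

$$\text{If the chart }R=I\text{ is }\kappa\text{-ample, then }X\text{ has a strong }c'\text{-bounded M-basis.}\tag{3}$$

## 5. Theorem A when $b(\kappa)=1$

Fix $1<c<c'=1+\varepsilon$. Let $W\subset X$ and $G\subset D$ have cardinality less than $\kappa$. By (3), it suffices to show that $(G_\perp,D\cap W^\perp)$ is $c$-rich.

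**Step 1: an ultrafilter.** Let $\Omega$ be the set of strictly increasing sequences $t=(t_0,t_1,\dots)$ in $\kappa$, and let $\sigma$ be the left shift. A *cylinder function* on $\Omega$ is one that depends on finitely many coordinates.

If a cylinder function $h$ has fewer than $\kappa$ values, then $\{t:h(t)=h(\sigma t)\}$ is nonempty. Indeed, the associated colouring has an infinite homogeneous set. This is Ramsey's theorem if $\kappa=\aleph_0$. Otherwise it follows from the Erdős–Rado relation $\exp_n(\mu)^+\to(\mu^+)^{n+1}_\mu$ for infinite $\mu$.

Finitely many such functions can be combined into one. Hence some ultrafilter $\mathcal U$ on $\Omega$ contains all these sets.

The normed spaces $\mathbb R$, $X/G_\perp$ and $D/(D\cap W^\perp)$ are finite-dimensional if $\kappa=\aleph_0$, and have cardinality less than $\kappa$ otherwise. In either case, their bounded subsets can be partitioned into fewer than $\kappa$ sets of arbitrarily small diameter. Thus every bounded cylinder function $h$ into one of them satisfies
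$$\lim_{\mathcal U}\|h-h\circ\sigma\|=0.\tag{4}$$

Let $E_1\subset X^{\mathcal U}$ and $F_1\subset D^{\mathcal U}$ be the subspaces of the ultrapowers represented by bounded cylinder functions. Choosing almost norming elements as functions of the values, we see that $E_1$ $1$-norms $F_1$ and $F_1$ $C$-norms $E_1$.

By (4) for $\mathbb R$, the map $S\phi=\phi\circ\sigma$ defines an isometry on each of these spaces and preserves the pairing. By (4) for the two quotients,
$$(I-S)E_1\subset(G_\perp)^{\mathcal U},\qquad (I-S)F_1\subset(D\cap W^\perp)^{\mathcal U}.\tag{5}$$

**Step 2: eigenspaces.** Take ultrapowers $E_2,F_2$ of $E_1,F_1$ along a free ultrafilter $\mathcal V$ on $\mathbb N$. They inherit the norming properties and the isometries $S$. Put
$$E=\{\phi\in E_2:S\phi=-\phi\},\qquad F=\{\psi\in F_2:S\psi=-\psi\}.$$

For $\psi\in F$ and $\phi\in B_{E_2}$, the averages $\phi_m=\frac1m\sum_{i<m}(-S)^i\phi$ satisfy
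$$\|\phi_m\|\le1,\qquad\psi(\phi_m)=\psi(\phi),\qquad\|(I+S)\phi_m\|\le2/m.$$
Letting $m$ tend to infinity slowly enough along $\mathcal V$ in the representatives gives $\phi'\in B_E$ with $\psi(\phi')=\psi(\phi)$. Thus $E$ $1$-norms $F$. Symmetrically, $F$ $C$-norms $E$.

**Step 3: $E$ is infinite-dimensional.** Fewer than $\kappa$ functionals cannot separate points of $X$. We can therefore choose norm-one $x_\alpha\in X$ and $f_\alpha\in X^*$, for $\alpha<\kappa$, with $f_\alpha(x_\alpha)=1$ and $f_\alpha(x_\beta)=0$ for $\beta>\alpha$.

The element $\phi(t)=x_{t_0}$ of $E_1$ has distance $1$ from $\operatorname{span}\{S^i\phi:i\ge1\}$. On the completion of $\operatorname{span}\{S^i\phi:i\ge0\}$, the isometry $S$ therefore has index $-1$.

The operators $(1-a)S+aI$, for $0\le a\le1$, are bounded below when $a\ne1/2$. They join an operator of index $-1$ to one of index $0$. The semi-Fredholm index is locally constant, so $I+S$ is not upper semi-Fredholm. That is, it is bounded below on no closed subspace of finite codimension.

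Consequently, for each $k$ there is a $1/2$-separated sequence $(\phi_j^k)_j$ in $B_{E_1}$ with $\|(I+S)\phi_j^k\|<1/k$. The classes of $(\phi_j^k)_k$ form an infinite separated subset of $B_E$.

**Step 4: conclusion.** Since $F$ norms $E$, it is infinite-dimensional, and if it is B-convex then so is $E$. Lemma 2.2 shows that $(E,F)$ is $c$-rich.

On $E$ and $F$ we have $I=(I-S)/2$. By (5), this pair lies in the iterated ultrapower of $(G_\perp,D\cap W^\perp)$. Two applications of Lemma 2.3 finish the proof. ∎

## 6. Theorem A when $b(\kappa)=2$

Fix $2<c<c'=2+\varepsilon$. A subset of $\Gamma$ is *small* if it is directed and has cardinality less than $\kappa$. Call a small set $A$ *reflecting* if
$$\|R_A^*d\|\le2\|d|_{K_A}\|\qquad(d\in D).$$

**Lemma 6.1.** *Every small set $B$ is contained in a reflecting set.*

*Proof.* Put $\lambda=|B|+\aleph_0$. Let $D_\lambda$ be the union of the spaces $P_A^*X^*$ over directed $A$ with $|A|\le\lambda$. It is a linear subspace containing $D$. Define
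$$q(x)=\sup\{|h(x)|:h\in D_\lambda,\ \|h\|\le1\}.$$

Choose directed sets $B=B_0\subset B_1\subset\cdots$ of size at most $\lambda$ such that, on a dense subset of $X_{B_n}$, this supremum can be computed using only $P_{B_{n+1}}^*X^*$. Put $A=\bigcup_nB_n$. By continuity, the supremum can be computed on all of $X_A$ using only $P_A^*X^*$. Hence $q(P_Av)\le\|v\|$ for $v\in X$, and so
$$\|P_A^*h\|\le\|h\|\qquad(h\in D_\lambda).$$

Given $d\in D$, let $h$ be a norm-preserving extension of $d|_{K_A}$. Then $h-d\in K_A^\perp=P_A^*X^*$. Thus $h\in D_\lambda$ and $\|R_A^*d\|=\|R_A^*h\|\le2\|h\|$. ∎

Fix a small set $A^\circ$ with $K_{A^\circ}$ B-convex, if one exists. Otherwise put $A^\circ=\emptyset$.

**Lemma 6.2.** *Let $A_1\subset A_2\subset\cdots$ be reflecting sets containing $A^\circ$, with small union. Let $Y$ be a $\sigma(X,D)$-closed subspace of density less than $\kappa$. For every $\theta>0$, one of the pairs*
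$$\big(K_{A_{i+1}},\ R_{A_i}^*(D\cap Y^\perp)\big)$$
*contains a $(c,\theta)$-block.*

*Proof.* Take the ultraproduct of these pairs along a free ultrafilter on $\mathbb N$. Let $E$ be its first space. Let $F$ consist of the classes $\tilde d=(R_{A_i}^*d)_i$ for $d\in D\cap Y^\perp$.

The numbers $\|d|_{K_{A_i}}\|$ decrease to a limit $p(d)$. Therefore
$$\sup_{u\in B_E}\tilde d(u)=p(d),\qquad\|\tilde d\|\le2p(d).$$
Thus $E$ $2$-norms $F$.

Choose a small $A\supset\bigcup_iA_i$ with $Y\subset X_A$. Embed $K_A$ in $E$ by constant sequences. We claim that $F$ norms $K_A$.

Given $z\in K_A$, choose $x^*\in B_{X^*}$ with $x^*(z)=\|z\|$. By (S1), choose $s$ with $P_sz=z$ and $P_sY\subset Y$. Then $d=x^*R_AP_s$ belongs to $D\cap Y^\perp$, and
$$d(z)=\|z\|,\qquad\|\tilde d\|\le2C(1+C).$$
This proves the claim.

In particular, $F$ is infinite-dimensional. If $F$ is B-convex, then so is $K_A$. By the choice of $A^\circ$, so are $K_{A^\circ}$ and hence $E$. Lemmas 2.2 and 2.3 now apply. ∎

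The conclusion in the definition of tameness also holds for countable $W$. Such a set lies in some $P_sX$, which is separable and $\sigma(X,D)$-closed.

### The limit case

Suppose $\kappa$ is a limit cardinal. Let $W\subset X$ and $G\subset D$ have size less than $\kappa$. Choose a reflecting $A\supset A^\circ$ with $W\subset X_A$ and $G\subset P_A^*X^*$. Tameness gives a $\sigma(X,D)$-closed subspace $Y\supset X_A$ of density less than $\kappa$.

The projection $R_A^*$ fixes $D\cap Y^\perp$ pointwise. Lemma 6.2, with all $A_i=A$, shows that $(K_A,D\cap Y^\perp)$ is $c$-rich. Hence so is $(G_\perp,D\cap W^\perp)$, and (3) applies.

### The successor case

Suppose $\kappa=\lambda^+$.

**Claim 1.** *Every small set $B$ is contained in a small set $A$ whose tail chart is $\lambda$-ample.*

Suppose not. For each reflecting $A\supset B\cup A^\circ$, there are then $n\in\mathbb N$ and sets $W\subset X$, $G\subset D$ of size less than $\lambda$ such that
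$$(K_A\cap G_\perp,\ R_A^*D\cap W^\perp)\quad\text{contains no }(c,1/n)\text{-block}.\tag{6}$$
We may take $G\subset D$ because $R_A^*d$ and $d$ agree on $K_A$.

Construct an increasing family $(A_\xi)_{\xi<\kappa}$ of such sets, with witnesses $(n_\xi,W_\xi,G_\xi)$, so that $G_\xi\subset P_{A_\zeta}^*X^*$ whenever $\xi<\zeta$. There are at most $\lambda$ possible pairs $(n_\xi,|W_\xi|)$. Choose $\xi_1<\xi_2<\cdots$ with the same pair, and write $n$ for the common first entry.

The set $\bigcup_iR_{A_{\xi_i}}W_{\xi_i}$ is countable or has size less than $\lambda$. By tameness, it lies in a $\sigma(X,D)$-closed subspace $Y$ of density less than $\kappa$. For every $i$,
$$K_{A_{\xi_{i+1}}}\subset K_{A_{\xi_i}}\cap(G_{\xi_i})_\perp,\qquad R_{A_{\xi_i}}^*(D\cap Y^\perp)\subset W_{\xi_i}^\perp.$$
Lemma 6.2, with $\theta=1/n$, contradicts (6). This proves Claim 1.

**Claim 2.** *For every small $B$ and $a\in\Gamma$ there is a small $B^+\supset B\cup\{a\}$ such that $P_{B^+}-P_B$ is good.*

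Choose $A\supset B\cup\{a\}$ by Claim 1. Write
$$K_B=Z\oplus K_A,\qquad Z=(P_A-P_B)X.$$
Give $Z$ a skeleton by (S2), and give $K_A$ its tail skeleton. The direct sums of their projections, indexed by the product poset, form a skeleton on $K_B$. Together with $R_B$, this is a chart.

Its functional space contains $R_A^*D$, and each of its functionals agrees on $K_A$ with a member of $R_A^*D$. It is therefore $\lambda$-ample.

Choose at most $\lambda$ indices so that their first coordinates give ranges with dense union in $Z$, and their second coordinates dominate $A$. Proposition 4.2 enlarges them to a directed set. If $B'$ is its set of second coordinates, the resulting good projection is
$$(P_A-P_B)+P_{B'}R_A=P_{B'}-P_B.$$
Take $B^+=A\cup B'$. This proves Claim 2.

Finally, choose indices $(a_\alpha)_{\alpha<\kappa}$ whose ranges have dense union in $X$. Start with $B_0=\emptyset$, apply Claim 2 to $B_\alpha$ and $a_\alpha$ to get $B_{\alpha+1}$, and take unions at limits. By Lemma 4.1, $P_{B_\kappa}=I$ is good. This completes the proof of Theorem A. ∎

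## 7. Proof of Theorem B

The separable case follows from Theorem A and Auerbach's lemma. Let $(x_\gamma,f_\gamma)_{\gamma\in\Lambda}$ be an M-basis with $|\Lambda|=\kappa>\aleph_0$. For $J\subset\Lambda$, let $E_J$ and $F_J$ be the linear spans of the corresponding vectors and functionals. Fix $2<c<c'=2+\varepsilon$.

Consider finite nonempty biorthogonal systems with $\|u_l\|<c$ and $\|g_l\|<1$. Call such a system a *vector $\theta$-block* if the average of all its vectors has norm less than $\theta$. Define a *functional $\theta$-block* in the same way.

**Claim.** *If $|J|<\kappa$ and $\theta>0$, both kinds of block exist in $(E_{\Lambda\setminus J},F_{\Lambda\setminus J})$.*

Put $\mu=(|J|+\aleph_0)^+\le\kappa$. Fix $1<a<c/2$ and a large integer $m$. Choose disjoint finite sets $J_\xi\subset\Lambda\setminus J$, for $\xi<\mu$, so large that $F_{J_\xi}$ contains $g_1^\xi,\dots,g_m^\xi$ satisfying (1) with $\rho>1/a$.

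By (L), there are biorthogonal vectors $v_l^\xi\in E_\Lambda$ of norm less than $a$. After a small perturbation, their coordinates outside $J_\xi$ are rational. Let $J'_\xi$ be the union of $J_\xi$ and their supports.

By the $\Delta$-system lemma, we may assume that the $J'_\xi$ form a $\Delta$-system with root $J^*$. Discarding fewer than $\mu$ indices, we arrange that
$$J_\xi\cap J^*=\emptyset,\qquad(J'_\xi\setminus J^*)\cap J=\emptyset.$$
Passing to a further subfamily of size $\mu$, we may assume that the coordinates of $v_l^\xi$ on $J^*$ do not depend on $\xi$.

It follows that $g_k^\xi(v_l^\zeta)=0$ for $\xi\ne\zeta$. Moreover, for fixed $l$, every linear combination of the $v_l^\xi$ with coefficient sum zero lies in $E_{\Lambda\setminus J}$.

For $\xi\ne\zeta$, the pairs $(v_l^\xi-v_l^\zeta,g_l^\xi)$ form a functional $\theta$-block once $m^{-1/2}<\theta$.

For the other kind, take $(v_j,g_j)=(v_1^{\xi_j},g_1^{\xi_j})$ for distinct $\xi_0,\dots,\xi_m$. Put $t=m^{-1/2}$ and $\bar v=\frac1m\sum_{j=1}^mv_j$. For $1\le j\le m$, define
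$$u_j=v_j-(1-t)\bar v-tv_0,\qquad g'_j=g_j-t(1-t)g_0.$$
Then
$$g'_k(u_j)=\delta_{jk}-\frac{1-t}{m}+t^2(1-t)=\delta_{jk}.$$
Also $\|u_j\|<2a$ and $\|g'_j\|<1+t$, and the average of the $u_j$ is $t(\bar v-v_0)$. For large $m$, the pairs $((1+t)u_j,\ g'_j/(1+t))$ form a vector $\theta$-block. This proves the claim.

By a recursion of length $\kappa$, use the claim to partition $\Lambda$ into countable sets $\Lambda_\alpha$ with the following property. For every $n$, each $\Lambda_\alpha$ supports infinitely many disjointly supported $1/n$-blocks of each kind. Thus $(E_{\Lambda_\alpha},F_{\Lambda_\alpha})$ contains such blocks orthogonal to any given finite sets of its vectors and functionals.

The proof of Lemma 3.1(a) needs only a vector block when $f=0$, and only a functional block when $V=\{0\}$. Alternating these two extensions gives a $c'$-bounded biorthogonal sequence in $E_{\Lambda_\alpha}\times F_{\Lambda_\alpha}$ whose spans are norm dense in both spaces.

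The union of these sequences is biorthogonal and has the same closed spans of vectors and functionals as the original basis. It is the required M-basis. ∎

## 8. Proof of Theorem C

Choose an infinite $\lambda$ with $\lambda<\kappa\le2^\lambda$. Let $L=\{0,1\}^\lambda$, choose $T\subset L$ with $|T|=\kappa$, and put
$$X=C(L)+c_0(T)\subset\ell_\infty(L).$$
Since $L$ has no isolated points, $\|y\|\le\|y+z\|$ for $y\in C(L)$ and $z\in c_0(T)$. So the sum is a topological direct sum, of density $\kappa$.

Both summands have commutative skeletons, obtained by setting the coordinates outside a countable subset of $\lambda$, respectively $T$, to zero. Thus $X$ is a Plichko space.

For finitely supported $z$, choose $y\in C(L)$ equal to $z/2$ on the support of $z$, with $\|y\|\le\|z\|/2$. This shows that
$$\operatorname{dist}(z,C(L))\le\|z\|/2.\tag{7}$$

Let $(x_\gamma,f_\gamma)$ be an M-basis of $X$ with $\|x_\gamma\|=1$. The space $C(L)$ lies in the closed span of $\lambda$ basis vectors. Hence there is a set $I_0$ of $\lambda^+$ indices whose functionals vanish on $C(L)$.

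Approximate each $x_\gamma$ by the sum of an element of a fixed dense subset of $C(L)$ of size $\lambda$ and a finitely supported rational vector. The pigeonhole principle and the $\Delta$-system lemma give sets $I_0\supset I_1\supset\cdots$ of size $\lambda^+$ and vectors $w_n\in X$ such that
$$\|x_\gamma-w_n-z_\gamma^n\|\le1/n\qquad(\gamma\in I_n).$$
Here, for each $n$, the vectors $z_\gamma^n\in c_0(T)$ have pairwise disjoint finite supports.

Choose distinct $\gamma_k\in I_k$, and let $x^{**}$ be a weak\* cluster point of $(x_{\gamma_k})$ in $X^{**}$. For fixed $n$, the sequence $(z_{\gamma_k}^n)_{k\ge n}$ is bounded and disjointly supported, hence weakly null. Therefore $\|x^{**}-w_n\|\le1/n$ for every $n$, and so $x^{**}\in X$.

Every $f_\gamma$ annihilates $x^{**}$. Thus $x^{**}=0$ and $\|w_n\|\le1/n$. By (7), for $\gamma\in I_n$,
$$1=f_\gamma(x_\gamma)\le\|f_\gamma\|\operatorname{dist}(x_\gamma,C(L))\le\|f_\gamma\|\Big(\frac12+\frac3n\Big).$$
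Hence $\sup_\gamma\|f_\gamma\|\ge2$. ∎
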